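# Darondeau–Pragacz formulas for all Lie types, with optimal denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakagawa and Naruse proved coefficient-extraction formulas for the Gysin maps of classical flag bundles in complex cobordism. We prove a single determinantal formula for every compact connected Lie group, with the torsion index inverted. For every simple simply connected group, we then determine exactly which primes must be inverted to express the Gysin map through Chern and Segre classes. An integral formula exists precisely for $SU(n)$, $Sp(n)$ and $G_2$. For $E_8$ it is necessary and sufficient to invert the primes up to $19$.

## 1. Introduction

### Previous results

Darondeau and Pragacz [DP] expressed the Gysin map of a flag bundle of type $A$, $B$, $C$ or $D$ as one coefficient of a product of the integrand, a kernel and some Segre series. Related iterated-residue formulas are due to Bérczi–Szenes [BS] and Zielenkiewicz [Z]. Nakagawa and Naruse [NN, Theorems 3.3, 3.6, 3.8] extended [DP] to complex cobordism, for complex, symplectic and orthogonal vector bundles. Weber and Zielenkiewicz [WZ] treated $G_2$ in torus-equivariant cohomology and $K$-theory.

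For general groups one has the Bressler–Evens formula [BE], recalled in (2) below. It is a sum of fractions over the Weyl group, and it computes the push-forward after pulling back to the flag bundle. In cohomology there are also descriptions by Grothendieck residues [AC]. The extension of the iterated-residue formulas to all semisimple groups is proposed in [Z, Introduction]. I know of no earlier formula of Darondeau–Pragacz type for $F_4$, $E_6$, $E_7$ or $E_8$.

Field [F] showed that the Chow ring of $BSO(2n)$ is not generated by Chern classes for $n\ge3$. Kameko and Yagita [KY] showed the same for the exceptional groups at odd torsion primes, using classes that vanish on the maximal torus. These results do not determine for which groups and primes the Gysin images are polynomials in Chern classes.

### Notation

Let $G$ be a compact connected Lie group with maximal torus $T$, Weyl group $W$ and character lattice $M$. Fix a basis $\lambda_1,\dots,\lambda_r$ of $M$. Give $G/T$ the complex structure whose tangent weights are the positive roots.

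The *torsion index* $\tau(G)$ is the index of the image of $H^*(BT;\mathbb Z)$ in the top cohomology group of $G/T$.

Fix a subring $\Lambda\subset\mathbb Q$. Let $h^*$ be complex cobordism with coefficients in $\Lambda$, let $\mathbb L=h^*(\mathrm{pt})$, and let $F$ be its formal group law. For $\mu\in M$, let $x_\mu$ be the first Chern class of the associated line bundle, and put $y_i=x_{\lambda_i}$. Then $h^*(BT)$ is the graded power series ring $\mathbb L[[y]]$. Put
$$\Delta(y)=\prod_{\alpha>0}x_\alpha .$$

Throughout, $P\to X$ is a principal $G$-bundle over a finite complex, and $\pi:P/T\to X$ is its flag bundle. We identify a representation $V$ with its associated bundle, and put
$$c(V;u)=\sum_k c_k(V)u^k,\qquad s(V;u)=c(V;-u)^{-1}.$$

### The formula

Suppose $\tau(G)$ is invertible in $\Lambda$, and make two choices.

* Choose homogeneous classes $a_1,\dots,a_r\in h^*(BG)$ lifting polynomial generators of $H^*(BG;\Lambda)$. Then $h^*(BG)=\mathbb L[[a]]$. Let $\varphi_j(y)$ be the restriction of $a_j$ to $BT$.
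* Choose representations $V_i$ in which $\lambda_i$ has multiplicity one, for example the irreducible ones with extremal weights $\lambda_i$. Put $n_i=\dim V_i$.

Write the characteristic polynomial of $V_i$ in terms of the $a_j$:
$$Q_i(u;a)=\sum_k(-1)^kc_k(V_i)\,u^{n_i-k}.$$
With new variables $t=(t_1,\dots,t_r)$ and $\varphi_j=\varphi_j(t)$, define the divided differences
$$D_{ij}=\frac{Q_i(t_i;\varphi_1,\dots,\varphi_{j-1},a_j,\dots,a_r)-Q_i(t_i;\varphi_1,\dots,\varphi_j,a_{j+1},\dots,a_r)}{\varphi_j-a_j}\in\mathbb L[[t,a]],$$
and put
$$\varepsilon(t)=\det(\partial\varphi_j/\partial t_k)\big/\Delta(t).$$

**Theorem A.** *Suppose $\tau(G)$ is invertible in $\Lambda$. Then $\varepsilon\in\mathbb L[[t]]$, and for every $f\in h^*(X)[[t]]$,*
$$\pi_*f(y)=\big[t_1^{n_1-1}\cdots t_r^{n_r-1}\big]\Big(f(t)\,K\,\prod_{i=1}^r s(V_i;1/t_i)\Big),\tag{1}$$
*where $K=\varepsilon(t)\det(D_{ij})$.*

*For each standard Levi subgroup $L\supset T$ there is a series $u_L(t)$, independent of $P$, with the following property. If a class in $h^*(P/L)$ pulls back to $f(y)$, its push-forward to $X$ is given by (1) with kernel $u_LK$.*

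Explicit choices of $u_L$ are given in §3. The ring $h^*(X)$ may have torsion.

### The optimal denominators

The formulas of [DP] and [NN] involve only Chern classes of associated bundles, whereas the $a_j$ may be more general characteristic classes. We say that $G$ *has a Darondeau–Pragacz formula over $\Lambda$* if (1) holds for all $P$ and $f$, for some representations $V_i$ and some power series $K$ over $\mathbb L$ in $t$ and finitely many Chern classes of representations.

For $G$ simple and simply connected, define $m(G)$ as follows.

| Type | $A_n,\ C_n,\ G_2$ | $B_n\ (n\ge3)$ | $D_n\ (n\ge4)$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $m(G)$ | $1$ | $2$ | $n-1$ | $5$ | $7$ | $11$ | $19$ |

**Theorem B.** *For $G$ simple and simply connected and any subring $\Lambda\subset\mathbb Q$, the following are equivalent.*

*(i) $G$ has a Darondeau–Pragacz formula over $\Lambda$.*

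*(ii) For every $P\to X$ and every monomial $f$, the class $\pi_*f(y)$ lies in the $\mathbb L$-subalgebra of $h^*(X)$ generated by Chern classes of associated bundles.*

*(iii) Every prime $p\le m(G)$ is invertible in $\Lambda$.*

Condition (ii) places no restriction on the shape of a formula, so no other expression in Chern or Segre classes can avoid these denominators. In particular, the integral orthogonal formulas of [NN] cannot be extended to all line bundles on the flag bundles of $Spin(n)$ for $n\ge7$.

For $G\ne Spin(7)$, the proof gives the same classification in ordinary cohomology. We do not classify the groups that are not simply connected.

The implication (i)⇒(ii) is immediate, because all sums in (1) are finite on a finite complex. The other implications are proved in §4 and §5.

## 2. Standard facts

**Symmetrization** [BE, Theorem 1.8]. For $\pi:BT\to BG$,
$$\pi^*\pi_*f=\partial f:=\sum_{w\in W}w(f/\Delta).\tag{2}$$
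In particular, $\partial$ preserves $\mathbb L[[y]]$. We write $\partial_L$ and $\Delta_L$ for the corresponding objects of a Levi subgroup.

**Torsion primes** [Bo], [De]. Suppose $\tau(G)$ is invertible in $\Lambda$. Then $H^*(BT;\Lambda)\to H^*(G/T;\Lambda)$ is onto. Moreover, $H^*(BG;\Lambda)=H^*(BT;\Lambda)^W$ is a polynomial ring whose generators have as polynomial degrees the degrees $d_j$ of $W$.

For simple simply connected groups, the primes dividing $\tau(G)$ are:

* none in types $A$ and $C$;
* $2$ in types $B_n$ $(n\ge3)$, $D_n$ $(n\geq 4)$ and $G_2$;
* $2,3$ for $F_4,E_6,E_7$;
* $2,3,5$ for $E_8$.

When $\tau(G)$ is invertible, the Atiyah–Hirzebruch spectral sequence gives $h^*(BG)=\mathbb L[[a]]$. Also, some homogeneous polynomial $g(y)$ of degree $\dim_{\mathbb C}G/T$ has fibre integral $1$. Thus $\pi_*g$ is a unit, and the projection formula shows that $h^*(BG)\to h^*(BT)$ is injective.

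**Degrees** [Bou].

| Group | Degrees of $W$ |
|---|---|
| $F_4$ | $2,6,8,12$ |
| $E_6$ | $2,5,6,8,9,12$ |
| $E_7$ | $2,6,8,10,12,14,18$ |
| $E_8$ | $2,8,12,14,18,20,24,30$ |

## 3. Proof of Theorem A

The determinant is suggested by the transformation law for residues of complete intersections [SS]. We give a direct proof.

**Step 1: $\varepsilon$ is a power series.** Write
$$\varphi_j(t)-\varphi_j(y)=\sum_k B_{jk}(t,y)(t_k-y_k),$$
and put $\delta=\det(B_{jk})$. Then $\delta(y,y)$ is the Jacobian $J(y)$ of the $\varphi_j$. For $w\ne1$, the matrix $B(wy,y)$ kills the nonzero vector $wy-y$, so $\delta(wy,y)=0$.

Apply $\partial$ to $\delta$ in the variables $t$, and then set $t=y$. The result is a power series, and by (2) it equals $J(y)/\Delta(y)$.

**Step 2: reduction to a finite algebra.** By naturality and linearity, it suffices to treat the universal bundle and a monomial $f$. By injectivity we may compute in the domain $S=\mathbb L[[y]]$ of all power series, with $a_j=\varphi_j(y)$. There
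$$Q_i(u)=\prod_\mu(u-x_\mu),$$
where $\mu$ runs over the weights of $V_i$ with multiplicity.

Define a continuous $S$-linear map $\ell:S[[t]]\to S$ by
$$\ell(g)=\big[t_1^{n_1-1}\cdots t_r^{n_r-1}\big]\Big(g\prod_i s(V_i;1/t_i)\Big).$$
Since $Q_i(t_i)s(V_i;1/t_i)=t_i^{n_i}$, this map factors through
$$\mathcal B=S[[t]]/(Q_1(t_1),\dots,Q_r(t_r)).$$
By Weierstrass division, $\mathcal B$ is free over $S$ on the monomials $\prod t_i^{k_i}$ with $k_i<n_i$. The map $\ell$ extracts the coefficient of the top monomial.

Over the fraction field of $S$, the algebra $\mathcal B$ splits into local factors. They are indexed by the points $\xi=(x_{\mu_1},\dots,x_{\mu_r})$, where $\mu_i$ is a weight of $V_i$. We compute the contribution of each factor to $\ell(fK)$.

Because $\lambda_i$ is a weight of $V_i$, we have $Q_i(t_i;\varphi(t))=0$. Telescoping therefore gives
$$Q_i(t_i;a)=\sum_jD_{ij}\,(\varphi_j(t)-a_j).\tag{3}$$

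**Step 3: points outside the orbit $Wy$.** The lowest-order terms of the $\varphi_j$ are basic invariants of $W$. They separate $W$-orbits in $\operatorname{Hom}(M,\mathbb Q(y))$. Hence, if $(\mu_i)$ is not of the form $(w\lambda_i)$, then $\varphi_j(\xi)\ne a_j$ for some $j$.

This $\varphi_j(t)-a_j$ is a unit in the local factor at $\xi$. By (3) and Cramer's rule, its product with $\det D$ is zero in $\mathcal B$. So $\det D$ is zero in this factor, which contributes nothing.

**Step 4: the points $\xi=wy$.** Here $\xi_i$ is a simple root of $Q_i$. The local factor is the fraction field itself, with idempotent
$$\prod_i\frac{Q_i(t_i)}{(t_i-\xi_i)\,Q_i'(\xi_i)}.$$
Its contribution is $f(\xi)\varepsilon(\xi)\det D(\xi)/\prod_iQ_i'(\xi_i)$.

Differentiate (3) with respect to $t$ at $\xi$, where $\varphi(\xi)=a$, and take determinants. This gives
$$\prod_iQ_i'(\xi_i)=\det D(\xi)\,J(\xi).$$
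The contribution is thus $f(\xi)/\Delta(\xi)=w(f/\Delta)$. Summing over $W$ and using (2) proves (1).

**Step 5: partial flags.** The restriction $H^*(G/T)\to H^*(L/T)$ is onto, so $\tau(L)$ is invertible in $\Lambda$. Choose a homogeneous polynomial $g$ of degree $\dim_{\mathbb C}L/T$ with integral $1$ over $L/T$, and put $u_L=g/\partial_Lg$.

Then $\partial_Lu_L=1$. By §2 applied to $L$, the class $u_L(y)$ pushes forward to $1$ along $P/T\to P/L$. The projection formula finishes the proof. ∎

Any series with $\partial_Lu_L=1$ will do. If $|W_L|$ is invertible, one can take $u_L=\Delta_L/|W_L|$. If $L$ is a product of unitary groups with its standard coordinates, one can take
$$u_L=\prod_{\substack{i<j\\ \text{in the same block}}}t_i\,\frac{t_i-_Ft_j}{t_i-t_j}.$$
This closed product replaces the inverse universal Schur functions used in [NN].

### Examples

**$U(n)$.** Take $a_j=c_j$, and let every $V_i$ be the standard representation. Then $D_{ij}=(-1)^{j-1}t_i^{n-j}$, and
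$$K=\prod_{i<j}(t_j-t_i)\,\frac{t_i-t_j}{t_i-_Ft_j}.$$
In cohomology this is the kernel of [DP].

**$G_2$ in cohomology.** Take both $V_i$ to be the $7$-dimensional representation, with
$$\varphi_1=t_1^2-t_1t_2+t_2^2,\qquad \varphi_2=t_1^2t_2^2(t_1-t_2)^2,\qquad Q=u^3(u^2-a_1)^2-a_2u.$$
Then $\varepsilon=-2$, and
$$K=(t_2-t_1)\cdot2t_1t_2(t_1+t_2)(t_1^2+t_1t_2+t_2^2-a_1).$$
The factor after $t_2-t_1$ is the equivariant class of $G_2/P_2\subset Gr(2,7)$ computed in [WZ].

**$F_4$ in cohomology.** Use standard coordinates $z_1,\dots,z_4$. Put $e_k=e_k(z_1^2,\dots,z_4^2)$, $\chi=z_1z_2z_3z_4$ and $b=e_2/2-e_1^2/8$. Basic invariants are
$$a_1=\frac{e_1}2,\quad a_2=e_3-\frac{e_1b}3,\quad a_3=\frac{b^2+3\chi^2}4,\quad a_4=\frac{b(b^2-9\chi^2)}4.$$
Put $\eta=u^4(u^2-a_1)^2-a_2u^2$ and $\gamma=u^4-a_1u^2/3$.

The vector representation of $Spin(8)$ has characteristic polynomial $\eta+2b\gamma+\chi^2$. For the half-spin representations, replace $(b,\chi)$ by $\frac12(-b\mp3\chi,\ \pm b-\chi)$. Multiplying, the $26$-dimensional representation has
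$$Q=u^2\Big(\eta^3+2a_3\eta^2+\eta(a_3^2+2a_4\gamma-12a_3\gamma^2)+8a_4\gamma^3-16a_3^2\gamma^2+2a_3a_4\gamma+\frac{4a_3^3-a_4^2}{27}\Big).$$
For a basis of $M$ consisting of short roots, $K$ is $\pm54$ times the $4\times4$ determinant of divided differences of this one polynomial.

## 4. Theorem B: (iii) implies (i)

### 4.1. The group $G_2$

Let $V\cong V^\vee$ be the $7$-dimensional representation. Its invariant three-form defines a section of $(V/U_2)^\vee\otimes\det U_2^\vee$ on $Gr(2,V)$. This section is transverse, with zero locus $G_2/P_2$ [Mu]. The same embedding is used in [WZ].

Hence $P/T$ is the zero locus of the pulled-back section on the bundle of flags $U_1\subset U_2\subset V$. Let $y_1,y_2$ be the first Chern classes of $U_1^\vee$ and $(U_2/U_1)^\vee$. These correspond to a basis of $M$.

Expand $\prod_{j=1}^5(\eta_j+_Ft_1+_Ft_2)$ in the elementary symmetric functions of the $\eta_j$. Replace the $k$-th of these by
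$$[u^k]\ \frac{c(V;u)}{(1+t_1u)(1+t_2u)},$$
and call the result $\Theta(t)$. The class of the zero locus is $\Theta(y)$.

Let $\rho_1,\dots,\rho_7$ be the Chern roots of $V$, and put
$$U(t)=\frac{1}{(\partial F/\partial v)(t,0)}\prod_{j=1}^7\frac{t-\rho_j}{t-_F\rho_j}.$$
This is a power series in $t$ and the $c_k(V)$. By [NN, Theorem 3.3], the ambient flag bundle satisfies (1) with $V_1=V_2=V$ and kernel $(t_2-_Ft_1)U(t_1)U(t_2)$. Therefore $G_2$ satisfies (1) over $\mathbb Z$, with
$$K=\Theta(t)\,(t_2-_Ft_1)\,U(t_1)U(t_2).$$

### 4.2. The other groups

**Proposition 1.** *Let $G\ne G_2$ and let $p>m(G)$ be prime. Then $H^*(BG;\mathbb Z_{(p)})$ is generated by Chern classes of representations.*

This suffices. Under (iii), $\tau(G)$ is invertible, and by localization Chern classes generate $H^*(BG;\Lambda)$. We may then choose the $a_j$ in Theorem A to be polynomials in cobordism Chern classes.

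*Proof.* In types $A$, $B$ and $C$, the standard representation suffices.

In type $D_n$ we also need the Euler class $z_1\cdots z_n$. The half-spin representations satisfy
$$\operatorname{ch}S^+-\operatorname{ch}S^-=\prod_i2\sinh(z_i/2).$$
Newton's identities give $c_n(S^+)-c_n(S^-)=\pm(n-1)!\,z_1\cdots z_n$, and $(n-1)!$ is a unit. Compare [F].

Now let $G$ be $F_4$, $E_6$, $E_7$ or $E_8$. Then $p\nmid|W|$, so the reduction of our ring modulo $p$ is
$$\operatorname{Sym}(M/p)^W=\mathbb F_p[f_1,\dots,f_r],\qquad \deg f_i=d_i.$$
For $\lambda\in M$, put $\sigma_k(\lambda)=\sum_w(w\lambda)^k$. This is an integer polynomial in Chern classes, since $\sum_we^{w\lambda}$ is a virtual character.

The degrees $d_i$ are distinct. By Nakayama's lemma, it is enough to find, for each degree $d$ of $W$, some $\sigma_d(\lambda)$ that is indecomposable modulo $p$.

For $k<p$, the powers $\lambda^k$ span $\operatorname{Sym}^k(M/p)$. By averaging, the $\sigma_k(\lambda)$ span the invariants of degree $k$. This settles $d<p$. The remaining cases are these.

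| Group | $(p,d)$ |
|---|---|
| $F_4$ | $(7,8),\ (7,12),\ (11,12)$ |
| $E_6$ | $(11,12)$ |
| $E_7$ | $(13,14),\ (13,18),\ (17,18)$ |
| $E_8$ | $(23,24),\ (23,30),\ (29,30)$ |

In each case, $d'=d-p+1$ is a degree of $W$ smaller than $p$, and the degrees are pairwise incongruent modulo $d$.

Each listed $d$ is also a regular number [Sp, Theorem 4.2 and §5.4]. Since only one degree is divisible by $d$, some $w\in W$ of order $d$ has the following property. For every primitive $d$-th root of unity, the corresponding complex eigenspace is a line, spanned by a vector with trivial stabilizer.

Let $\zeta\in\overline{\mathbb F}_p$ have order $d$, and choose $0\ne v\in\operatorname{Hom}(M,\overline{\mathbb F}_p)$ with $wv=\zeta v$. We claim that $v$ has trivial stabilizer.

Indeed, the group generated by $w$ and this stabilizer acts on the line through $v$ by a character. Its order is prime to $p$, so this character lifts to one occurring in the complex reflection representation. The stabilizer of $v$ therefore fixes one of the complex eigenvectors above, and is trivial.

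It follows that the quotient map by $W$ is étale at $v$. Thus the differentials $df_i(v)$ form a basis of the cotangent space.

Define $v'$ by $\lambda(v')=\lambda(v)^p$ for $\lambda\in M$. Then $v'\ne0$ and $wv'=\zeta^pv'$. Choose $i$ with $df_i(v)(v')\ne0$. Invariance gives $\zeta^{d_i-1+p}=1$, so $d_i=d'$.

As $d'<p$, the invariant $f_i$ is a linear combination of the $\sigma_{d'}(\lambda)$. For some $\lambda$, therefore,
$$0\ne d\big(\sigma_{d'}(\lambda)\big)(v)(v')=d'\sum_{g\in W}(g\lambda)(v)^{d'-1+p}=d'\,\sigma_d(\lambda)(v).$$
Every homogeneous invariant of positive degree less than $d$ vanishes at $v$, because $wv=\zeta v$. Hence $\sigma_d(\lambda)$ is indecomposable. ∎

## 5. Theorem B: (ii) implies (iii)

Suppose that (ii) holds and that a prime $p\le m(G)$ is not invertible in $\Lambda$. We may enlarge $\Lambda$ to $\mathbb Z_{(p)}$. We derive a contradiction in each case.

### 5.1. Reduction to algebra

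Let $\mathcal O=\mathbb Z_p$, except in §5.5, where $\mathcal O$ is a finite unramified extension of $\mathbb Z_2$. We use two specializations of $h^*(BT)$:

* $A=\mathcal O[y]$, with the additive law, so that $x_\mu=\mu$;
* $A=\mathcal O[\beta,y]/(\beta^2)$, with the law $u+v-\beta uv$.

The second is needed only for $Spin(7)$. Let $C\subset A$ be the subalgebra generated over the coefficient ring by Chern classes of representations.

Apply (ii) to large skeleta of $BG$. For each monomial $f$, it shows that $\partial f$ agrees to arbitrarily high order in $y$ with an $\mathbb L$-polynomial in Chern classes of the same cohomological degree. In either specialization, series of a fixed cohomological degree become polynomials of bounded degree. Therefore
$$\partial(A)\subset C.\tag{4}$$

We also need a local form of (4). For $v\in\operatorname{Hom}(M,\mathcal O)$, let $\mathfrak m$ be the maximal ideal generated by $p$, the $y_i-\lambda_i(v)$, and $\beta$ if present. Let $W_v$ be the stabilizer of $v$ modulo $p$, which is also the stabilizer of $\mathfrak m$.

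**Lemma 2.** *Assume (4). If $g\in A$ and $b=\sum_{w\in W_v}w(g/\Delta)$ lies in $A$, then $b\in C+\mathfrak m^k$ for every $k$.*

*Proof.* By the Chinese remainder theorem, choose $\theta_k\equiv1\pmod{\mathfrak m^k}$ with $\theta_k\in(w^{-1}\mathfrak m)^k$ for all $w\notin W_v$. Each $\Delta/w\Delta$ is a unit of $A$, so
$$\Delta\cdot\big(\partial(g\theta_k)-b\big)\in\mathfrak m^k\cap\Delta A.$$
By the Artin–Rees lemma, this intersection lies in $\Delta\mathfrak m^{k-k_0}$ for a fixed $k_0$ and all large $k$. Cancel the non-zero-divisor $\Delta$ and use (4). ∎

### 5.2. Exceptional groups at non-torsion primes

Here $\partial u=1$ for some $u\in A$. Hence $\partial(A)=A^W$, and (4) gives $C=A^W$.

The polynomial ring $A^W/p=H^*(BG;\mathbb F_p)$ is stable under the Steenrod operation $\mathcal P^1$. This is the derivation with $\mathcal P^1\mu=\mu^p$ for $\mu\in M$. Its action was studied in [MT]; we need only a degree count.

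Choose a degree $d$ of $W$ from the following table, and put $d'=d-p+1$.

| Groups | $p$ | $d$ | $d'$ |
|---|---|---|---|
| $F_4,E_6,E_7$ | 5 | 8 | 4 |
| $E_6$ | 7 | 9 | 3 |
| $E_7$ | 7 | 10 | 4 |
| $E_8$ | 7 | 12 | 6 |
| $E_7,E_8$ | 11 | 14 | 4 |
| $E_8$ | 13 | 18 | 6 |
| $E_8$ | 17 | 20 | 4 |
| $E_8$ | 19 | 24 | 6 |

In each row, $d'$ is not a degree of $W$, and $p\nmid dd'$.

For a representation $V$, let $\psi_k(V)$ be the sum of the $k$-th powers of its weights. The invariant $\psi_{d'}(V)$ is decomposable. So $\mathcal P^1\psi_{d'}(V)=d'\psi_d(V)$ is decomposable modulo $p$.

By Newton's identities, $\psi_d(V)\equiv\pm d\,c_d(V)$ modulo decomposables. Thus every $c_d(V)$ is decomposable modulo $p$. The generator of degree $d$ does not lie in $C$, a contradiction.

### 5.3. Type $D_n$, and the odd torsion primes of $E_6,E_7,E_8$

**Lemma 3.** *Let $p<n$ be an odd prime. In $\mathbb Z_p[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, every Chern class of a representation of $Spin(2n)$ lies in the subring $\mathbb Z_p+p\,\mathbb Z_p\,z_1\cdots z_n$.*

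*Proof.* Invariants of degree less than $n$ are polynomials in the $z_i^2$. Hence $c_k$ has zero image for $0<k<n$, as it does for $k>n$.

Newton's identity now gives $nc_n=\pm\psi_n$ in this torsion-free ring. A weight $\sum\mu_iz_i$, with $\mu_i\in\frac12\mathbb Z$, contributes $n!\prod_i\mu_iz_i$ to $\psi_n$. So $c_n$ is divisible by $(n-1)!$. ∎

For type $D_n$, the polynomial $u=2^{1-n}\prod_iz_i^{2(n-i)}$ satisfies $\partial u=1$. Thus $\partial(uz_1\cdots z_n)=z_1\cdots z_n$. By Lemma 3, this contradicts (4) for every odd $p<n$.

Next let $(G,p)$ be $(E_6,3)$, $(E_7,3)$, $(E_8,3)$ or $(E_8,5)$. In Bourbaki's numbering, take
$$v=\varpi_1^\vee+\varpi_6^\vee\ \text{ for }E_6,\qquad v=\varpi_1^\vee\ \text{ for }E_7\text{ and }E_8.$$
Then $v$ lies in the coroot lattice, and $|\alpha(v)|\le2$ for every root $\alpha$. The roots vanishing on $v$ are those of a standard Levi subgroup $L$ of type $D_n$, where $n=4,6,7$ for $E_6,E_7,E_8$ respectively. In every case $p<n$.

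Point stabilizers in the affine Weyl group are generated by reflections [Bou, V, §3.3]. Applied to $v/p$, this shows that $W_v$ is generated by the $s_\alpha$ with $p\mid\alpha(v)$. Hence $W_v=W_L$.

Since $p$ is odd, $M\otimes\mathbb Z_p$ is the direct sum of the span of the $D_n$-coordinates $z_i$ and its orthogonal complement. The polynomial $\Delta/\Delta_L$ is $W_L$-invariant. Lemma 2, with $g=(\Delta/\Delta_L)\,u\,z_1\cdots z_n$, gives
$$z_1\cdots z_n\in C+\mathfrak m^{n+1}.\tag{5}$$

Map $A$ to the ring of Lemma 3 by evaluating the complementary coordinates at $v$. A weight $\mu$ maps to $\mu(v)+\mu'$, where $\mu'$ is its restriction to $Spin(2n)$.

The eigenspaces of $v$ in a representation of $G$ are representations of $Spin(2n)$. The image of each Chern class of $G$ is an integer polynomial in the Chern classes of these eigenspaces. Therefore $C$ maps into the subring of Lemma 3.

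The ideal $\mathfrak m^{n+1}$ maps into the multiples of $p$. Comparing coefficients of $z_1\cdots z_n$ modulo $p$ contradicts (5).

### 5.4. The group $F_4$ at $p=3$

Use standard coordinates, so that $z_1$ is the dominant short root, and put $q=\sum z_i^2$. The invariants of positive degree at most four are multiples of $q$ and $q^2$.

Let $\Omega$ be the orbit of a nonzero weight $\mu$. Averaging over the unit sphere in $\mathbb R^4$ gives
$$\sum_{\nu\in\Omega}\nu^2=\tfrac14|\Omega|\,|\mu|^2q,\qquad\sum_{\nu\in\Omega}\nu^4=\tfrac18|\Omega|\,|\mu|^4q^2.$$
Here $|\mu|^2$ is an integer. Also $3$ divides $|\Omega|$, since $9$ divides $|W|=1152$ but not the order of any proper parabolic subgroup.

The odd power sums vanish. By Newton's identities, $c_1,\dots,c_4$ of every representation are divisible by $3$. Hence so is every element of $C$ of degree four.

Let $L$ be the stabilizer of $z_1$, of type $B_3$. The polynomial $u=z_2^5z_3^3z_4/8$ satisfies $\partial_Lu=1$.

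The coadjoint orbit $Y=G/L$ of $z_1$ is a hyperplane section of the Cayley plane. It has complex dimension $15$ and degree $78$ (see [IM]). Let $\omega$ be its symplectic form, normalized by $\int_Y\omega^{15}=78$. The localization formula [AB] gives
$$\partial(z_1^{19}u)=\binom{19}{4}\int_{\xi\in Y}\langle\xi,z\rangle^4\,\omega^{15}.$$

The integral is an invariant quartic on the $52$-dimensional Lie algebra, so it is a multiple of $q^2$. Every $\xi\in Y$ has length one, and the mean of $\langle\xi,z\rangle^4$ over the unit sphere in $\mathbb R^{52}$ is $3/(52\cdot54)$. Consequently
$$\partial(z_1^{19}u)=3876\cdot78\cdot\frac{3}{52\cdot54}\,q^2=323\,q^2.$$
This is not divisible by $3$, contradicting (4).

### 5.5. The prime $2$

Let $G$ be of type $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $F_4$, $E_6$, $E_7$ or $E_8$. Up to scale, the coroot lattice $M^\vee$ is an irreducible simply laced root lattice. It is $D_n$ in type $B_n$, and $D_4$ in type $F_4$.

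Choose a direct summand $\Gamma\subset M^\vee$ and an element $\iota\in W$ acting as $-1$ on $\Gamma$, as follows.

* If $-1\in W$, take $\Gamma=M^\vee$ and $\iota=-1$.
* Otherwise $G$ is $E_6$, or $D_n$ with $n$ odd. Take the lattice of the standard subsystem $D_4$, respectively $D_{n-1}$, and the longest element of that subsystem.

In both cases $\Gamma$ is an irreducible root lattice, and no root of $G$ is orthogonal to it. For $E_6$, this holds because the roots orthogonal to a given root form $A_5$, which contains no $D_4$. The rank of $\Gamma$ is at least four unless $G=Spin(7)$.

Let $b_1,b_2,\dots$ be a basis of $\Gamma$. Choose $\mathcal O$ and $v=\sum v_ib_i$ so that the residues of the $v_i\in\mathcal O$ are linearly independent over $\mathbb F_2$. We claim that
$$W_v=\{1,\iota\}.$$

An element $w\in W_v$ satisfies $wb\equiv b\pmod{2M^\vee}$ for every $b\in\Gamma$. Normalize the lattice roots to have square length $2$. A nonzero vector in $2M^\vee$ has square length at least $8$, so congruent roots are equal or opposite.

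Thus $wb=\pm b$ for every root $b$ of $\Gamma$, and by irreducibility the sign is constant. The pointwise stabilizer of $\Gamma$ is generated by reflections in roots orthogonal to $\Gamma$, so it is trivial. This proves the claim.

Applying Lemma 2 to $\Delta g$, we obtain
$$g+\iota g\in C+\mathfrak m^k\qquad\text{for all }g\in A\text{ and all }k.\tag{6}$$

**Rank at least four.** Use the additive law, and define
$$\Psi(f)=(\nabla_{b_1}\nabla_{b_2}\nabla_{b_3}\nabla_{b_4}f)(v)\pmod4,$$
where $\nabla_b$ is the directional derivative. This functional kills $\mathfrak m^6$, and it depends only on the restriction of $f$ to $\Gamma\otimes\mathcal O$.

On that subspace, the nonzero weights of any representation occur in opposite pairs. Elements of $C$ therefore restrict to linear combinations of products of squares of linear forms. A nonzero term in a fourth derivative of such a product differentiates at least two of the squares, and each contributes a factor $2$. So $\Psi(C)=0$.

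Choose weights $\mu_1,\dots,\mu_4$ with $\mu_i(b_j)=\delta_{ij}$, and put $g=\mu_1\mu_2\mu_3\mu_4$. Then $\Psi(g+\iota g)=2$, contradicting (6).

**The group $Spin(7)$.** Use $A=\mathcal O[\beta,y_1,y_2,y_3]/(\beta^2)$, where $x_{-\mu}=-x_\mu(1+\beta x_\mu)$. For $f_0,f_1\in\mathcal O[y]$, define
$$\Psi(f_0+\beta f_1)=\frac{\partial^2f_1}{\partial y_1\partial y_2}(v)\pmod2.$$
This functional kills $\mathfrak m^4$.

Put $N_\mu=x_\mu x_{-\mu}$. All representations are self-dual, and $x_\mu+x_{-\mu}=\beta N_\mu$. Hence $C$ lies in the algebra generated by $\beta$ and the $N_\mu$.

Modulo $2$ we have $N_\mu\equiv\mu^2(1+\beta\mu)$, where $\mu$ is read as a linear form in $y$. So the $\beta$-coefficient of a monomial in $\beta$ and the $N_\mu$ is, modulo $2$, a square times a polynomial of degree at most one. Therefore $\Psi(C)=0$.

For $g=y_1y_2y_3$, however,
$$g+\iota g=-\beta\,y_1y_2y_3(y_1+y_2+y_3).$$
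Thus $\Psi(g+\iota g)=\lambda_3(v)^2$, which is nonzero modulo $2$ by the choice of $v$. This contradicts (6).

### 5.6. Conclusion

The prime $2$ is covered by §5.5. The odd primes in type $D$ are covered by §5.3. For the exceptional groups, the odd torsion primes are covered by §§5.3–5.4, and all remaining primes $p\le m(G)$ by §5.2. This proves Theorem B. ∎
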